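\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathscr A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Brown measure with free real and imaginary parts]{The Brown measure of unbounded variables with arbitrary free real and imaginary parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_1$ and $x_2$ be freely independent self-adjoint operators, possibly unbounded, with finite logarithmic moments. Suppose that neither law is a Dirac mass and that the laws are not both supported on two points. We determine the Brown measure of $x_1+ix_2$, and more generally of $x_1+e^{i\gamma}x_2$ for $0<\gamma<\pi$. It is the sum of finitely many explicit atoms and a strictly positive real-analytic density on an open set. Both the set and the density are expressed through the scalar Cauchy transforms of $x_1$ and $x_2$. This extends the known formulas for a semicircular or free Poisson imaginary part, and proves a conjecture of Lehner, Nica, Szpojankowski and Zhong. For two Cauchy variables we obtain a closed formula.
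\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operator affiliated with a $W^*$-probability space $(\A,\tau)$ can be written as $x_1+ix_2$ with $x_1$ and $x_2$ self-adjoint. We consider the case where $x_1$ and $x_2$ are freely independent. Such operators arise as limits in $*$-distribution of matrices $A_N+iU_NB_NU_N^*$, with $A_N,B_N$ Hermitian and $U_N$ Haar unitary. The Brown measure \cite{Brown,HS} of $x_1+ix_2$, which takes the place of an eigenvalue distribution, depends only on the laws of $x_1$ and $x_2$. Jarosz and Nowak \cite{JN} proposed a nonrigorous algorithm, based on quaternions, for finding it.

The rigorous computations known to us all require one summand of a special kind. Hall and Ho \cite{HallHo} treated bounded $x_1$ and semicircular $x_2$, using the PDE method of Driver, Hall and Kemp \cite{DHK}; see also \cite{HoZhong,HoElliptic}. Ho \cite{Ho} extended this to unbounded $x_1$. The sum of a general operator and a free elliptic, triangular elliptic or $R$-diagonal operator is studied in \cite{Zhong,BYZ,BKZ}. Zhou \cite{Zhou1} solved the case where both laws are supported on two points, and in \cite{Zhou2} studied general finitely supported laws on the basis of a heuristic for the boundary.

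The closest earlier work is that of Lehner, Nica, Szpojankowski and Zhong \cite{LNSZ}. They take $x_2$ free Poisson and $x_1$ bounded, with an additional hypothesis on the law of $x_1$. They compute the density on an open set and the atoms outside its closure. They conjecture that the boundary of this set has no mass, and they leave the strict positivity of the density open.

Here we allow both laws to be arbitrary, apart from the logarithmic moment condition needed to define the Brown measure and two degenerate cases that are already understood. We find the domain, the density and the atoms, and we prove that there is no other mass.

We replace the PDE, which is tied to the semicircular law, by matrix-valued subordination \cite{BMS}, as was done in \cite{BSS,Zhong,BYZ,LNSZ}. This gives a system of equations for the gradient of
\[
S(\lambda,\eps)=\tfrac12\tau[\log(|x_1+ix_2-\lambda|^2+\eps^2)],\qquad \eps>0.
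\]
The system is a rigorous form of the addition law of \cite{JN}. The difficulty is the limit $\eps\to0$, and two arguments handle it. Inside the domain, the system reduces to one real equation, and a sharp inequality for Cauchy transforms shows that this equation is nondegenerate. Outside the domain, we classify the ways in which the solution can degenerate. With finitely many exceptions, the disc of radius $r$ about such a point has mass $o(r)$, and off a set of $\sigma$-finite length it has mass $o(r^2)$. These two estimates exclude any further mass, and they require no regularity of the boundary.

Section~\ref{sec:results} states the results, and Section~\ref{sec:background} collects the facts that we quote. We derive the equations for $S$ in Section~\ref{sec:equations} and study them near $\eps=0$ in Section~\ref{sec:analysis}. The main theorems are proved in Section~\ref{sec:Brown}. Section~\ref{sec:examples} works out the semicircular, free Poisson and Cauchy cases.

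\subsection{Statement of results}\label{sec:results}

Let $x_1,x_2$ be freely independent self-adjoint operators affiliated with $\A$, with laws $\mu_1,\mu_2$. We always assume the following.

\begin{assumption}\label{ass}
Both laws satisfy $\int\log^+|\xi|\,d\mu_j(\xi)<\infty$. Neither is a Dirac mass, and at least one of them has three or more points in its support.
\end{assumption}

Let $G_j(z)=\int(z-\xi)^{-1}d\mu_j(\xi)$ and $F_j=1/G_j$. Let $D_j$ be the set of $(u,p)\in\R\times(0,1)$ for which the equation
\begin{equation}\label{eq:scalar}
z-pF_j(z)=u
\end{equation}
has a solution $z$ in the upper half plane $\C^+$. The solution is unique (Lemma~\ref{lem:scalar}), and in terms of it we define
\[
g_j(u,p)=G_j(z),\qquad \alpha_j(u,p)=\frac{F_j'(z)}{1-pF_j'(z)}.
\]
Given $u_1,u_2,p$ with $(u_1,p)\in D_1$ and $(u_2,1-p)\in D_2$, we evaluate $g_1,\alpha_1$ at $(u_1,p)$ and $g_2,\alpha_2$ at $(u_2,1-p)$, and we put
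\begin{equation}\label{eq:rYK}
r_j=\Re g_j,\qquad Y_j=\Re(\alpha_jg_j),\qquad K=\Re(\alpha_1+\alpha_2).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Omega$ be the set of $\lambda=u_1+iu_2$ for which there is a $p$ with $(u_1,p)\in D_1$, $(u_2,1-p)\in D_2$ and
\begin{equation}\label{eq:domain}
|g_1|=|g_2|,\qquad r_1^2+r_2^2<|g_1|^2.
\end{equation}
Put $m(\lambda)=\mu_1(\{u_1\})+\mu_2(\{u_2\})-1$.
\begin{enumerate}
\item The set $\Omega$ is open. For $\lambda\in\Omega$ the number $p$ is unique, it is real analytic in $\lambda$, and $K>0$.
\item The Brown measure of $x_1+ix_2$ is
\[
\sum_{\lambda:\,m(\lambda)>0}m(\lambda)\,\delta_\lambda+\mathbf 1_\Omega(\lambda)\,w(\lambda)\,d^2\lambda,
\]
where the sum is finite and $w$ is real analytic and strictly positive on $\Omega$.
\item Regarding $r_1,r_2$ as functions on $\Omega$, we have
\begin{align*}
w&=\frac1{2\pi}\left(\frac{\partial r_1}{\partial u_1}+\frac{\partial r_2}{\partial u_2}\right)\\
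&=\frac1{2\pi}\left(K\bigl(|g_1|^2-r_1^2-r_2^2\bigr)+\frac{(Kr_1-Y_1)^2+(Kr_2-Y_2)^2}{K}\right).
\end{align*}
\end{enumerate}
\end{theorem}

The two exclusions in Assumption~\ref{ass} are necessary. If one law is a Dirac mass, then $x_1+ix_2$ is normal, and its Brown measure is a copy of the other law on a line. If both laws are supported on two points, the Brown measure lies on a hyperbola and is not purely atomic; it is computed in \cite{Zhou1}. With these cases, Theorem~\ref{thm:main} covers every pair of laws with finite logarithmic moments.

The same equation $|g_1|=|g_2|$ governs every angle between the summands.

\begin{theorem}\label{thm:angle}
Let $0<\gamma<\pi$ and write $\lambda=u_1+e^{i\gamma}u_2$. Define $m$ and $\Omega$ as in Theorem~\ref{thm:main}, with \eqref{eq:domain} replaced by
\begin{equation}\label{eq:domaingamma}
|g_1|=|g_2|,\qquad r_1^2+r_2^2-2r_1r_2\cos\gamma<|g_1|^2\sin^2\gamma.
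\end{equation}
Then Points 1 and 2 of Theorem~\ref{thm:main} hold for $x_1+e^{i\gamma}x_2$, with
\begin{equation}\label{eq:density}
w=\frac{1}{2\pi\sin^2\gamma}\left(K|g_1|^2-2r_1Y_1-2r_2Y_2+\frac{|Y_1+e^{i\gamma}Y_2|^2}{K}\right).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:support}
The support of the Brown measure is $\overline\Omega\cup\{m>0\}$. The measure is absolutely continuous if and only if $\mu_1(\{u_1\})+\mu_2(\{u_2\})\le1$ for all $u_1,u_2$. If both laws are finitely supported, the boundary of the support is contained in a real algebraic curve.
\end{corollary}

For $\gamma=\pi/2$, the last assertion was derived in \cite{Zhou2} from the heuristic mentioned above. Section~\ref{sec:examples} recovers the domain and density of \cite{Ho} and proves the conjecture of \cite{LNSZ}. We do not extend the push-forward identities of \cite{Ho}, and we make no claim about convergence of eigenvalue distributions.

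\section{Background and previous results}\label{sec:background}

\subsection{Cauchy transforms}

We consider $G_j$ and $F_j$ on $\C\setminus\R$. By \cite[Proposition 5.2]{BV}, $F_j(iy)/(iy)\to1$ as $y\to\pm\infty$, and
\[
F_j(z)=z+b_j+\int\left(\frac1{\xi-z}-\frac{\xi}{1+\xi^2}\right)d\rho_j(\xi),
\]
where $b_j\in\R$ and $\rho_j$ is a positive measure that integrates $(1+\xi^2)^{-1}$. Since $\mu_j$ is not a Dirac mass, $\rho_j\ne0$. If $\rho_j$ is concentrated at one point, then $G_j$ is rational with two poles, so $\mu_j$ is supported on two points. The representation gives
\begin{equation}\label{eq:quotient}
\frac{F_j(z)-F_j(z')}{z-z'}=1+\int\frac{d\rho_j(\xi)}{(\xi-z)(\xi-z')},
\end{equation}
where the left side means $F_j'(z)$ if $z=z'$. Define
\[
P_j(z)=\frac{\Im z}{\Im F_j(z)},\qquad f_j(z)=z-P_j(z)F_j(z).
\]
These functions are real valued and invariant under $z\mapsto\bar z$. Equation \eqref{eq:scalar} says exactly that $f_j(z)=u$ and $P_j(z)=p$. Taking imaginary parts of $F_j$ and $G_j$, we get
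\begin{equation}\label{eq:L2}
\int\frac{d\rho_j(\xi)}{|z-\xi|^2}=\frac1{P_j(z)}-1,\qquad
\int\frac{d\mu_j(\xi)}{|z-\xi|^2}=\frac1{P_j(z)|F_j(z)|^2}.
\end{equation}
Thus $0<P_j<1$. On a bounded set of $z$, both integrals are bounded below by a positive constant. On such a set, therefore, $P_j$ is bounded away from $1$ and $P_j|F_j|^2$ is bounded.

\subsection{Matrix-valued subordination}

Let $E:M_2(\A)\to M_2(\C)$ apply $\tau$ to each entry. For a self-adjoint $X\in M_2(\A)$ and $B\in M_2(\C)$ with $\Im B>0$, put $h_X(B)=E[(B-X)^{-1}]^{-1}-B$. Matrices with entries in free subalgebras of $\A$ are free over $M_2(\C)$, so the following theorem applies to them.

\begin{theorem}[{\cite[Theorem 2.2]{BMS}}]\label{thm:BMS}
Let $X_1,X_2\in M_2(\A)$ be self-adjoint and free over $M_2(\C)$, and let $\Im B>0$. Starting from any matrix with positive definite imaginary part, the iterates of $\omega\mapsto B+h_{X_2}(B+h_{X_1}(\omega))$ converge to a fixed point $\omega_1$. It satisfies $\Im\omega_1\ge\Im B$ and
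\[
E[(B-X_1-X_2)^{-1}]=E[(\omega_1-X_1)^{-1}].
\]
\end{theorem}

\subsection{The Brown measure}

The state $\tau$ is faithful, normal and tracial. Let $\A^\Delta$ be the set of affiliated operators $b$ with $\tau[\log^+|b|]<\infty$, and write $L(b)=\tau[\log|b|]\in[-\infty,\infty)$.

\begin{theorem}[{\cite[Section 2]{HS}}]\label{thm:HS}
The set $\A^\Delta$ is a $*$-algebra, and $L(bb')=L(b)+L(b')$ for $b,b'\in\A^\Delta$. For $a\in\A^\Delta$, the function $s(\lambda)=L(\lambda-a)$ is subharmonic. The Brown measure $\nu=\frac1{2\pi}\Delta s$ is a probability measure that integrates $\log^+|\zeta|$, and
\[
s(\lambda)=\int\log|\lambda-\zeta|\,d\nu(\zeta)\qquad\text{for every }\lambda\in\C.
\]
\end{theorem}

We write $B_r(\lambda)$ for the closed disc of radius $r$ about $\lambda$, and $\mathcal H^d$ for $d$-dimensional Hausdorff measure. The next statement is a special case of the density theorem \cite[Theorem 6.9]{Mattila}.

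\begin{proposition}\label{prop:Mattila}
Let $\nu$ be a finite Borel measure on $\C$. If $Z\subset\C$ has $\sigma$-finite $\mathcal H^d$-measure and $\nu(B_r(\lambda))=o(r^d)$ as $r\to0$ for each $\lambda\in Z$, then $Z$ is $\nu$-null.
\end{proposition}

\section{The equations for $S$}\label{sec:equations}

\subsection{Statement of the equations}

From now on, $\theta_1=1$, $\theta_2=e^{i\gamma}$ and $a=\theta_1x_1+\theta_2x_2\in\A^\Delta$. We let $s$ and $\nu$ be as in Theorem~\ref{thm:HS}, and we write $\lambda=u_1\theta_1+u_2\theta_2$ with $u_1,u_2$ real. We regard $\C$ as the horizontal plane in the Euclidean space $\R^3=\C\times\R$, and set $\HH=\C\times(0,\infty)$. The last coordinate of a vector $V$ is $V_3$. For $Q=(\lambda,\eps)\in\HH$ let
\[
S(Q)=\tfrac12\tau[\log(|\lambda-a|^2+\eps^2)].
\]
This decreases to $s(\lambda)$ as $\eps\downarrow0$.

\begin{theorem}\label{thm:system}
For each $Q\in\HH$ there is exactly one $(z_1,z_2,V)\in\C^+\times\C^+\times\HH$ such that, with $p_j=P_j(z_j)$ and $\delta=p_1+p_2-1$,
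\begin{gather}
|F_j(z_j)|=|V|,\qquad \Re F_j(z_j)=\langle V,\theta_j\rangle\qquad(j=1,2),\label{eq:sys1}\\
Q=f_1(z_1)\theta_1+f_2(z_2)\theta_2+\delta V.\label{eq:sys2}
\end{gather}
Moreover, $\nabla S(Q)=V/|V|^2$.
\end{theorem}

The proof does not use the condition on three support points. We first record some bounds that hold for any solution.

\begin{lemma}\label{lem:bounds}
Let $C=1+1/\sin\gamma$. A solution at $Q=(\lambda,\eps)\in\HH$ satisfies $\delta V_3=\eps$, $0<\delta<p_j$, and
\[
\Im z_j\ge p_jV_3\ge\eps,\qquad |f_j(z_j)-u_j|\le\frac{\delta|V|}{\sin\gamma},\qquad |z_j-u_j|\le Cp_j|V|.
\]
\end{lemma}

\begin{proof}
The last coordinate of \eqref{eq:sys2} gives $\delta V_3=\eps$, so $\delta>0$. Also $\delta<p_j$ because $p_{3-j}<1$. By \eqref{eq:sys1}, $\Im F_j(z_j)$ is the distance from $V$ to the line $\R\theta_j$, which is at least $V_3$. This gives the first displayed bound. The second follows from \eqref{eq:sys2}, since $|c_1\theta_1+c_2\theta_2|\ge|c_j|\sin\gamma$ for real $c_1,c_2$. The third follows from the second and $z_j=f_j(z_j)+p_jF_j(z_j)$.
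\end{proof}

\subsection{The derivatives of $S$}

Define
\[
M(\lambda,\eps)=\begin{pmatrix}i\eps&\lambda\\ \bar\lambda&i\eps\end{pmatrix},\qquad
X_j=\begin{pmatrix}0&\theta_jx_j\\ \bar\theta_jx_j&0\end{pmatrix},\qquad X=X_1+X_2.
\]
The map $M$ is real linear on $\R^3$, and $M(Q)^*M(Q)=|Q|^2$. Hence, with $\operatorname{tr}$ the normalized trace,
\begin{equation}\label{eq:M}
\Re\operatorname{tr}[M(Q)^*M(Q')]=\langle Q,Q'\rangle,\qquad (M(Q)^*)^{-1}=M(Q/|Q|^2).
\end{equation}

\begin{lemma}\label{lem:gradient}
The function $S$ is $C^1$ on $\HH$, and $E[(M(Q)-X)^{-1}]=M(\nabla S(Q))^*$.
\end{lemma}

\begin{proof}
Put $b=\lambda-a$. The resolvent $R=(M(Q)-X)^{-1}$ has norm at most $1/\eps$, is norm continuous in $Q$, and equals
\[
\begin{pmatrix}-i\eps(bb^*+\eps^2)^{-1}&b(b^*b+\eps^2)^{-1}\\ b^*(bb^*+\eps^2)^{-1}&-i\eps(b^*b+\eps^2)^{-1}\end{pmatrix}.
\]
Its diagonal entries have equal traces, and its off-diagonal entries are adjoint to each other. So $E[R]=M(U)^*$ for some $U\in\HH$.

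Let $L_2$ be the functional $L$ for $(M_2(\A),\operatorname{tr}\circ E)$. Since $|M(Q)-X|^2$ is diagonal with entries $bb^*+\eps^2$ and $b^*b+\eps^2$, we have $S(Q)=L_2(M(Q)-X)$. By Theorem~\ref{thm:HS} and \eqref{eq:M}, for small $Q'\in\R^3$,
\[
S(Q+Q')-S(Q)=L_2(1+RM(Q'))=\langle U,Q'\rangle+O(|Q'|^2).
\]
Thus $U=\nabla S(Q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:system}}

Fix $j$. Each $W\in\HH$ can be written uniquely as
\[
W=[z,n]_j:=(\Re z)\theta_j+(\Im z)n,
\]
where $z\in\C^+$ and $n\in\HH$ is a unit vector orthogonal to $\theta_j$. Since $W-\xi\theta_j=[z-\xi,n]_j$, the spectral theorem and \eqref{eq:M} give
\begin{equation}\label{eq:rotation}
E[(M(W)-X_j)^{-1}]=M\bigl([\overline{G_j(z)},n]_j\bigr)^*=M\bigl([F_j(z),n]_j\bigr)^{-1}.
\end{equation}
The function $F_j(z)-z$ maps $\C^+$ into itself, so we can define $h_j:\HH\to\HH$ by $h_j([z,n]_j)=[F_j(z)-z,n]_j$.

\smallskip
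\emph{Step 1: a fixed point form.} We claim that solutions of \eqref{eq:sys1}--\eqref{eq:sys2} correspond bijectively to pairs $W_1,W_2\in\HH$ with
\begin{equation}\label{eq:fixed}
W_2=Q+h_1(W_1),\qquad W_1=Q+h_2(W_2).
\end{equation}
Indeed, \eqref{eq:sys1} says that $V=[F_j(z_j),n_j]_j$ for suitable unit vectors $n_j$. With $W_j=[z_j,n_j]_j$, this reads $V=W_j+h_j(W_j)$. In that case $W_j=f_j(z_j)\theta_j+p_jV$, so \eqref{eq:sys2} reads $V=W_1+W_2-Q$. Eliminating $V$ gives \eqref{eq:fixed}, and the steps are reversible.

\smallskip
\emph{Step 2: uniqueness.} Put $d(W,W')=|W-W'|^2/(W_3W'_3)$. For $W=[z,n]_j$ and $W'=[z',n']_j$ we have
\[
d(W,W')=\frac1{n_3n_3'}\left(\frac{|z-z'|^2}{\Im z\,\Im z'}+|n-n'|^2\right).
\]
By the Schwarz--Pick lemma for $F_j(z)-z$, the map $h_j$ does not increase $d$. Translation by $Q\in\HH$ strictly decreases $d$ on distinct points. So $W\mapsto Q+h_2(Q+h_1(W))$ has at most one fixed point.

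\smallskip
\emph{Step 3: bounded variables.} Suppose $x_1,x_2\in\A$. By \eqref{eq:rotation}, $h_{X_j}\circ M=M\circ h_j$ on $\HH$. Apply Theorem~\ref{thm:BMS} with $B=M(Q)$, starting the iteration at $M(Q)$. The iterates lie in $M(\HH)$, and $\Im\omega_1\ge\eps$, so $\omega_1=M(W_1)$ with $W_1\in\HH$. This gives a solution of \eqref{eq:fixed}. Lemma~\ref{lem:gradient} and \eqref{eq:rotation} then give $M(\nabla S(Q))^*=M(V)^{-1}$, that is, $\nabla S(Q)=V/|V|^2$.

\smallskip
\emph{Step 4: unbounded variables.} Let $x_j^{(\ell)}=x_j\mathbf 1_{[-\ell,\ell]}(x_j)$, and mark all associated objects with the superscript $(\ell)$. These variables are free and bounded, and are not scalar for large $\ell$. The support projection of $X-X^{(\ell)}$ has trace at most $\sum_j\mu_j(\R\setminus[-\ell,\ell])$. The same is then true of $R-R^{(\ell)}=R(X-X^{(\ell)})R^{(\ell)}$, whose norm is at most $2/\eps$. Hence $E[R^{(\ell)}]\to E[R]$.

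By Lemma~\ref{lem:gradient} and Step 3, $V^{(\ell)}\to V:=\nabla S(Q)/|\nabla S(Q)|^2\in\HH$. By Lemma~\ref{lem:bounds}, the points $z_j^{(\ell)}$ stay in a compact subset of $\C^+$. Since $F_j^{(\ell)}\to F_j$ uniformly on that set, a subsequential limit of $(z_1^{(\ell)},z_2^{(\ell)},V^{(\ell)})$ solves \eqref{eq:sys1}--\eqref{eq:sys2}. \qed

\section{Analysis of the equations}\label{sec:analysis}

\subsection{Solving the scalar equation}

Up to a rescaling of $u$, \eqref{eq:scalar} is the equation for the subordination function of the free convolution power $\mu_j^{\boxplus1/(1-p)}$, studied by Belinschi and Bercovici \cite{BB}. It also underlies the $S$-transform of \cite{AHK}. The uniqueness assertion below belongs to that theory; we include its short proof. The inequality \eqref{eq:key} is what makes the equation $|g_1|=|g_2|$ nondegenerate.

\begin{lemma}\label{lem:scalar}
The set $D_j$ is open. For $(u,p)\in D_j$, the solution $z=Z_j(u,p)\in\C^+$ of \eqref{eq:scalar} is unique, is real analytic in $(u,p)$, and satisfies $pF_j'(z)\neq1$. We have
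\begin{equation}\label{eq:gder}
\frac{\partial g_j}{\partial u}=-\alpha_jg_j^2,\qquad \frac{\partial g_j}{\partial p}=-\alpha_jg_j,
\end{equation}
and
\begin{equation}\label{eq:key}
2\Re\alpha_j(u,p)\ge\frac1{1-p}-\frac1p.
\end{equation}
The inequality is strict unless $\mu_j$ is supported on two points. In particular, the number $K$ in \eqref{eq:rYK} is always positive.
\end{lemma}

\begin{proof}
We omit the index $j$. Let $z,z'\in\C^+$ be solutions, possibly equal. Since $z\ne\overline{z'}$ and $\rho\ne0$, \eqref{eq:L2} gives
\[
0<\int\left|\frac1{\xi-z}-\frac1{\xi-\overline{z'}}\right|^2d\rho(\xi)
=2\left(\frac1p-1\right)-2\Re\int\frac{d\rho(\xi)}{(\xi-z)(\xi-z')}.
\]
So the quotient \eqref{eq:quotient} differs from $1/p$. For distinct solutions of \eqref{eq:scalar} it would equal $1/p$, so the solution is unique. The case $z=z'$ gives $pF'(z)\ne1$. The implicit function theorem now gives openness and analyticity, with $\partial_uZ=1/(1-pF')$ and $\partial_pZ=F/(1-pF')$. This yields \eqref{eq:gder}.

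Put
\[
\kappa=\frac p{1-p}\int\frac{d\rho(\xi)}{(\xi-z)^2}.
\]
By \eqref{eq:L2}, $|\kappa|\le1$. Distinct real $\xi$ give distinct arguments of $(\xi-z)^2$ modulo $2\pi$, so $|\kappa|<1$ unless $\rho$ is concentrated at one point. Since $1-pF'(z)=(1-p)(1-\kappa)$, we have $\alpha=\frac1{p(1-p)(1-\kappa)}-\frac1p$. Therefore
\[
2\Re\alpha=\frac1{1-p}-\frac1p+\frac{1-|\kappa|^2}{p(1-p)|1-\kappa|^2},
\]
which proves \eqref{eq:key} and the claim about strictness. The right side of \eqref{eq:key} changes sign under $p\mapsto1-p$. Adding the inequalities for $j=1,2$ and using Assumption~\ref{ass}, we get $K>0$.
\end{proof}

\subsection{Continuation across $\eps=0$}

Let $\Omega$ be the set in Theorem~\ref{thm:angle}. The horizontal vector whose inner products with $\theta_1,\theta_2$ are $r_1,r_2$ has squared length $(r_1^2+r_2^2-2r_1r_2\cos\gamma)/\sin^2\gamma$. So \eqref{eq:domaingamma} holds if and only if there is a $U\in\HH$, necessarily unique, with
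\begin{equation}\label{eq:U}
|U|=|g_j|,\qquad\langle U,\theta_j\rangle=r_j\qquad(j=1,2).
\end{equation}
This is \eqref{eq:sys1} for $V=U/|U|^2$. When $\eps=0$ and $V\in\HH$, equation \eqref{eq:sys2} says that $\delta=0$ and $f_j(z_j)=u_j$. Thus $\lambda\in\Omega$ \emph{if and only if \eqref{eq:sys1}--\eqref{eq:sys2} have a solution in $\C^+\times\C^+\times\HH$ at $Q=(\lambda,0)$.}

The use of the inverse function theorem in the next proof is modeled on \cite{DHK,HallHo}.

\begin{proposition}\label{prop:inside}
The set $\Omega$ is open, and for $\lambda\in\Omega$ the number $p$ is unique. The functions $p$ and $s$ are real analytic on $\Omega$, and $\partial s/\partial u_j=r_j$.
\end{proposition}

\begin{proof}
Let $\lambda^*=u_1^*\theta_1+u_2^*\theta_2\in\Omega$, and let $p^*$ be any number as in the definition of $\Omega$. The function
\[
\Psi(u_1,u_2,\delta,p)=\log|g_1(u_1,p)|-\log|g_2(u_2,1+\delta-p)|
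\]
vanishes at $(u_1^*,u_2^*,0,p^*)$, and there $\partial_p\Psi=-K\ne0$ by Lemma~\ref{lem:scalar}. So $\Psi=0$ has a real-analytic local solution $p=p(u_1,u_2,\delta)$. Put
\[
z_1=Z_1(u_1,p),\qquad z_2=Z_2(u_2,1+\delta-p).
\]
The strict inequality in \eqref{eq:domaingamma} persists for $g_j=G_j(z_j)$. Hence \eqref{eq:U} defines real-analytic functions $U$ and $V=U/|U|^2$ of $(u_1,u_2,\delta)$, with values in $\HH$. The triple $(z_1,z_2,V)$ solves \eqref{eq:sys1}--\eqref{eq:sys2} at the point
\[
\Theta(u_1,u_2,\delta)=u_1\theta_1+u_2\theta_2+\delta V.
\]

At $\delta=0$ the partial derivatives of $\Theta$ are $\theta_1,\theta_2,V$, which are linearly independent. So $\Theta$ has a real-analytic inverse near $(\lambda^*,0)$. By the uniqueness in Theorem~\ref{thm:system}, at points of $\HH$ near $(\lambda^*,0)$ our triple is the solution given by that theorem. In particular, $p^*$ is the limit of $p_1$ at $(\lambda^*,\eps)$ as $\eps\downarrow0$, so $p^*$ is unique. Setting $\delta=0$ shows that $\Omega$ is open and that $p$ is analytic on it.

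Finally, $\nabla S=U\circ\Theta^{-1}$ extends analytically to a neighborhood of $(\lambda^*,0)$, and so does $S$, by integration in $\eps$. The extension equals $s$ at $\eps=0$. Thus $s$ is analytic and $\partial s/\partial u_j=\langle U,\theta_j\rangle=r_j$.
\end{proof}

\subsection{Degenerate limits}

We now follow the solution $(z_1,z_2,V)$ along a sequence of points $Q\in\HH$ tending to a fixed $\lambda=u_1\theta_1+u_2\theta_2\in\C$. We suppress the index of the sequence. From $z_j=f_j(z_j)+p_jF_j(z_j)$ and \eqref{eq:sys1},
\[
\Re[(z_j-u_j)G_j(z_j)]=p_j+(f_j(z_j)-u_j)\langle\theta_j,\nabla S(Q)\rangle.
\]
Summing over $j$, and using \eqref{eq:sys2} and $\langle V,\nabla S(Q)\rangle=1$, we obtain
\begin{equation}\label{eq:radial}
\sum_{j=1}^2\Re[(z_j-u_j)G_j(z_j)]=1+\langle Q-\lambda,\nabla S(Q)\rangle.
\end{equation}
We will twice use Vitali's convergence theorem in the following form: a sequence that is bounded in $L^2(\mu_j)$ and converges pointwise on a Borel set converges in $L^1$ on that set.

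\begin{lemma}\label{lem:bounded}
Suppose that $Q\to\lambda$ and that $V$ stays bounded. Then $z_1,z_2$ stay bounded, and $p_1,p_2$ stay in a compact subset of $(0,1)$. Moreover:
\begin{enumerate}
\item if $V$ converges to a point of $\HH$, then $\lambda\in\Omega$;
\item if $V\to0$, then $\langle Q-\lambda,\nabla S(Q)\rangle\to m(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $z_j$ are bounded by Lemma~\ref{lem:bounds}. By \eqref{eq:L2}, there is a $c>0$ with $p_1,p_2\le1-c$. Since $p_1+p_2>1$, also $p_1,p_2\ge c$.

In Point 1, $\Im z_j\ge cV_3$ stays away from $0$. A subsequential limit of $(z_1,z_2,V)$ therefore lies in $\C^+\times\C^+\times\HH$ and solves the system at $(\lambda,0)$.

In Point 2, $z_j\to u_j$ by Lemma~\ref{lem:bounds}. The function $\xi\mapsto F_j(z_j)/(z_j-\xi)$ has $\mu_j$-integral $1$. By \eqref{eq:L2}, its squared $L^2(\mu_j)$-norm is $1/p_j\le1/c$. It tends to $0$ pointwise on $\R\setminus\{u_j\}$, so its integral over that set tends to $0$. Hence
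\[
\mu_j(\{u_j\})\frac{F_j(z_j)}{z_j-u_j}\to1.
\]
It follows that $(z_j-u_j)G_j(z_j)\to\mu_j(\{u_j\})$, and \eqref{eq:radial} gives the claim.
\end{proof}

\begin{lemma}\label{lem:unbounded}
There are two lines in $\C$ whose union contains every $\lambda$ such that $|V|\to\infty$ along some sequence $Q=(\lambda,\eps)$ with $\eps\to0$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which each $z_j$ is either bounded or tends to infinity. If $z_j$ is bounded, then $(z_j-u_j)G_j(z_j)\to0$. If $z_j\to\infty$, the function $\xi\mapsto(z_j-u_j)/(z_j-\xi)$ tends to $1$ pointwise. Its squared $L^2(\mu_j)$-norm is $|z_j-u_j|^2/(p_j|V|^2)\le C^2$, by \eqref{eq:L2} and Lemma~\ref{lem:bounds}. So in this case $(z_j-u_j)G_j(z_j)\to1$. The right side of \eqref{eq:radial} tends to $1$, so exactly one of the $z_j$ tends to infinity.

Suppose that $z_1$ is bounded and $z_2\to\infty$. Then $|z_2|/|V|\to1$, and $p_1=O(|V|^{-2})$ by \eqref{eq:L2}. The numbers $\delta$ and $1-p_2=p_1-\delta$ lie in $(0,p_1)$, so they are $O(|V|^{-2})$ as well. Hence
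\[
\int\frac{|z_2|^2}{|z_2-\xi|^2}\,d\rho_2(\xi)=|z_2|^2\,\frac{1-p_2}{p_2}=O(1),
\]
and Fatou's lemma shows that $\rho_2$ is finite. We can therefore write
\[
F_2(z)=z-\beta_2+\int\frac{d\rho_2(\xi)}{\xi-z},
\]
where $\beta_2\in\R$ depends only on $\mu_2$. At $z=z_2$, the squared modulus of the integral is at most $\rho_2(\R)(1-p_2)/p_2$, which tends to $0$. Thus
\[
f_2(z_2)=z_2-F_2(z_2)+(1-p_2)F_2(z_2)\to\beta_2.
\]
On the other hand, $f_2(z_2)-u_2=O(\delta|V|)\to0$. So $\lambda$ lies on the line $u_2=\beta_2$. In the same way, the other case puts $\lambda$ on a fixed line $u_1=\beta_1$.
\end{proof}

\section{The Brown measure of $x_1+e^{i\gamma}x_2$}\label{sec:Brown}

\subsection{The density in the domain}

\begin{proposition}\label{prop:density}
On $\Omega$, the measure $\nu$ has the density \eqref{eq:density}, which is real analytic and strictly positive.
\end{proposition}

\begin{proof}
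By Proposition~\ref{prop:inside}, $\nu$ has the analytic density $w=\Delta s/(2\pi)$ on $\Omega$. Write $\partial_j=\partial/\partial u_j$. In these coordinates,
\[
\sin^2\gamma\;\Delta=\partial_1^2+\partial_2^2-2\cos\gamma\;\partial_1\partial_2.
\]
Differentiating $\log|g_1(u_1,p)|=\log|g_2(u_2,1-p)|$ with \eqref{eq:gder} gives $\partial_1p=-Y_1/K$ and $\partial_2p=Y_2/K$. Differentiating $\partial_js=\Re g_j$ then gives
\[
\partial_j^2s=-\Re(\alpha_jg_j^2)+\frac{Y_j^2}K,\qquad \partial_1\partial_2s=-\frac{Y_1Y_2}K.
\]
Since $g_j^2=2r_jg_j-|g_1|^2$, we have $-\Re(\alpha_jg_j^2)=|g_1|^2\Re\alpha_j-2r_jY_j$. This proves \eqref{eq:density}. In terms of the vector $U\in\HH$ of \eqref{eq:U}, the formula reads
\[
2\pi\sin^2\gamma\;w=\frac{|KU-Y_1\theta_1-Y_2\theta_2|^2}{K}\ge KU_3^2>0.\qedhere
\]
\end{proof}

\subsection{Small discs and atoms}

Fix $\lambda\in\C$. By Theorem~\ref{thm:HS}, the mean of $s$ over the circle of radius $r$ about $\lambda$ is the finite number
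\[
I(r)=\int\log\max(|\zeta-\lambda|,r)\,d\nu(\zeta).
\]
The next lemma does not use freeness. It is a variant of the Weyl inequalities of \cite{Brown,HS}; related $L^2$ criteria for the support appear in \cite{HallKemp,Zhong}. Note that
\[
\eps^{-1}\partial_\eps S(\lambda,\eps)=\tau[(|\lambda-a|^2+\eps^2)^{-1}]
\]
increases as $\eps\downarrow0$.

\begin{lemma}\label{lem:discs}
We have $I(r)\le S(\lambda,r)$ for all $r>0$. Moreover:
\begin{enumerate}
\item if $\partial_\eps S(\lambda,\eps)\to0$ as $\eps\downarrow0$, then $\nu(B_r(\lambda))=o(r)$;
\item if $\eps^{-1}\partial_\eps S(\lambda,\eps)$ is bounded, then $\nu(B_r(\lambda))=o(r^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in\A^\Delta$ and a complex number $\zeta\ne0$, the bounded operators $y_\pm=(b\pm\zeta)(|b|^2+|\zeta|^2)^{-1/2}$ satisfy $|y_+|^2+|y_-|^2=2$. Since $2\log t\le t^2-1$, we get $L(y_+)+L(y_-)\le0$. By Theorem~\ref{thm:HS}, this means
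\begin{equation}\label{eq:parallelogram}
L(b+\zeta)+L(b-\zeta)\le\tau[\log(|b|^2+|\zeta|^2)].
\end{equation}
Taking $b=\lambda-a$ and averaging over $|\zeta|=r$ gives $I(r)\le S(\lambda,r)$.

Under either hypothesis, $S(\lambda,r)-s(\lambda)=\int_0^r\partial_\eps S(\lambda,\eps)\,d\eps=o(r)$. In particular $s(\lambda)$ is finite, and
\begin{equation}\label{eq:Jensen}
\nu(B_{r/e}(\lambda))\le\int\log^+\frac r{|\zeta-\lambda|}\,d\nu(\zeta)=I(r)-s(\lambda).
\end{equation}
This proves Point 1.

In Point 2, monotone convergence shows that $\lambda-a$ has an affiliated inverse $y$ with $\tau[|y|^2]<\infty$. Then $y\in\A^\Delta$ and $s(\lambda+\zeta)-s(\lambda)=L(1+\zeta y)$. For $|\zeta|=r$, Theorem~\ref{thm:HS} and \eqref{eq:parallelogram} give
\begin{align*}
\sum_{k=0}^3\bigl(s(\lambda+i^k\zeta)-s(\lambda)\bigr)&=L(1-\zeta^2y^2)+L(1+\zeta^2y^2)\\
&\le\tau[\log(1+r^4|y^2|^2)].
\end{align*}
We have $\log(1+t^2)\le t$ for $t\geq0$, and $\tau[|y^2|]\le\tau[|y|^2]<\infty$. So the last trace is $o(r^2)$ by dominated convergence. Averaging over $\zeta$ gives $I(r)-s(\lambda)=o(r^2)$, and \eqref{eq:Jensen} finishes the proof.
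\end{proof}

\begin{proposition}\label{prop:atoms}
For every $\lambda\in\C$, $\nu(\{\lambda\})=\max(m(\lambda),0)$.
\end{proposition}

\begin{proof}
By dominated convergence, $I(r)/\log r\to\nu(\{\lambda\})$ as $r\to0$. Write $m^+=\max(m(\lambda),0)$.

The operator $\lambda-a$ vanishes on $\ker(x_1-u_1)\cap\ker(x_2-u_2)$, and the projection onto this space has trace at least $m^+$. So the law of $|\lambda-a|$ has mass at least $m^+$ at $0$. For $r<1$ it follows that
\[
I(r)\le S(\lambda,r)\le m^+\log r+S(\lambda,1).
\]
Dividing by $\log r$ and letting $r\to0$ gives $\nu(\{\lambda\})\ge m^+$.

For the other inequality, take any sequence $Q\to\lambda$ in $\HH$. Along a subsequence, either $V\to0$ or $|\nabla S|=1/|V|$ is bounded. So Lemma~\ref{lem:bounded}(2) gives
\[
\limsup_{Q\to\lambda}\,\langle Q-\lambda,\nabla S(Q)\rangle\le m^+.
\]
Fix $m'>m^+$, and choose $r_0$ so that this inner product is at most $m'$ when $|Q-\lambda|\le2r_0$. For $0<\eta<1$ and $0<t\le r_0$, the $t$-derivative of $S(\lambda+te^{i\phi},t\eta)$ is then at most $m'/t$. Integrating over $[r,r_0]$ and letting $\eta\to0$, we get
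\[
s(\lambda+r_0e^{i\phi})\le s(\lambda+re^{i\phi})+m'\log(r_0/r).
\]
Hence $I(r_0)\le I(r)+m'\log(r_0/r)$. Dividing by $\log(1/r)$ and letting $r\to0$ gives $\nu(\{\lambda\})\le m'$.
\end{proof}

\subsection{The complement of the domain}

\begin{theorem}\label{thm:outside}
The set $N=\{\lambda\in\C\setminus\Omega: m(\lambda)<0\}$ is $\nu$-null.
\end{theorem}

For $j=1,2$, choose a countable family $\mathcal K_j$ of holomorphic local inverses of $\theta_jF_j$, each defined on a disc and with values in $\C\setminus\R$, whose ranges cover $\{z\in\C\setminus\R:F_j'(z)\ne0\}$. We need one lemma about these functions.

\begin{lemma}\label{lem:curve}
Let $k_1\in\mathcal K_1$ and $k_2\in\mathcal K_2$. The set of $\zeta$ in their common domain with
\begin{equation}\label{eq:critical}
P_1(k_1(\zeta))+P_2(k_2(\zeta))=1
\end{equation}
is contained in a countable union of smooth arcs.
\end{lemma}

\begin{proof}
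The common domain is convex, and $\varphi=P_1\circ k_1+P_2\circ k_2-1$ is real analytic on it. If $\varphi$ is not identically zero, then at each zero of $\varphi$ some partial derivative of $\varphi$, of order at least $0$, vanishes and has nonzero gradient. The conclusion then follows from the implicit function theorem.

Suppose instead that $\varphi\equiv0$, and fix $\zeta_0$ in the common domain. The numbers $\bar\theta_j\zeta_0=F_j(k_j(\zeta_0))$ are not real. For $\zeta,\eta$ near $\zeta_0$ we have
\begin{equation}\label{eq:polarized}
\sum_{j=1}^2\frac{k_j(\zeta)-\overline{k_j(\eta)}}{\bar\theta_j\zeta-\theta_j\bar\eta}=1.
\end{equation}
Indeed, the left side is holomorphic in $(\zeta,\bar\eta)$, and for $\eta=\zeta$ the identity is \eqref{eq:critical}.

Two distinct values $\eta,\eta'$ in \eqref{eq:polarized} give two linear equations for $k_1(\zeta)$ and $k_2(\zeta)$, with coefficients rational in $\zeta$. After clearing denominators, their determinant is $\pm(\theta_2-\bar\theta_2)(\bar\eta'-\bar\eta)\zeta$, which is not identically zero. So $k_1$ and $k_2$ are rational functions. The identity $k_j(\theta_jF_j(z))=z$ then extends to a whole half plane. Letting $z\to\infty$ along the imaginary axis, we find that $k_j(\zeta)/\zeta\to\bar\theta_j$ as $\zeta\to\infty$. For fixed $\eta$, \eqref{eq:polarized} is an identity of rational functions of $\zeta$. Its left side tends to $2$ at infinity, which is a contradiction.
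\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outside}]
Let $\lambda\in N$, and consider the solution at $Q=(\lambda,\eps)$ as $\eps\downarrow0$. We have $\langle Q-\lambda,\nabla S\rangle=\eps\,\partial_\eps S\ge0>m(\lambda)$. By Lemma~\ref{lem:bounded}, neither $0$ nor any point of $\HH$ is a limit point of $V$. Thus every sequence $\eps\to0$ has a subsequence along which
\begin{equation}\label{eq:alternative}
|V|\to\infty\qquad\text{or}\qquad V\to\zeta\in\C\setminus\{0\}.
\end{equation}
In both cases $\partial_\eps S=V_3/|V|^2\to0$. By Lemma~\ref{lem:discs}(1), $\nu(B_r(\lambda))=o(r)$ for every $\lambda\in N$.

The points of $N$ at which $\eps^{-1}\partial_\eps S$ is bounded form a $\nu$-null set, by Lemma~\ref{lem:discs}(2) and Proposition~\ref{prop:Mattila} with $d=2$. Let $N'$ be the rest of $N$. By Proposition~\ref{prop:Mattila} with $d=1$, it suffices to show that $N'$ has $\sigma$-finite $\mathcal H^1$-measure.

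Let $\lambda\in N'$. After discarding the two lines of Lemma~\ref{lem:unbounded}, we may assume that $V\to\zeta\in\C\setminus\{0\}$ along a sequence $\eps\to0$. Since $\delta V_3=\eps$,
\[
\frac1{\delta|V|^2}=\eps^{-1}\partial_\eps S\to\infty,
\]
so $\delta\to0$ and $f_j(z_j)\to u_j$. By \eqref{eq:sys1}, $F_j(z_j)$ converges to $\bar\theta_j\zeta$ or to its conjugate. Replacing $z_j$ by $\bar z_j$ if necessary, which changes neither $P_j(z_j)$ nor $f_j(z_j)$, we may assume that $\theta_jF_j(z_j)\to\zeta$.

By Lemma~\ref{lem:bounded}, along a further subsequence $p_j\to p_j^*\in(0,1)$, where $p_1^*+p_2^*=1$. Then $z_j\to z_j^*:=u_j+p_j^*\bar\theta_j\zeta$, and therefore
\begin{equation}\label{eq:lambda}
\lambda=\theta_1z_1^*+\theta_2z_2^*-\zeta.
\end{equation}
The numbers $\bar\theta_1\zeta$ and $\bar\theta_2\zeta$ are not both real, so at most one $z_j^*$ is real. For a nonreal $z_j^*$, continuity gives
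\[
\theta_jF_j(z_j^*)=\zeta,\qquad P_j(z_j^*)=p_j^*,\qquad f_j(z_j^*)=u_j.
\]
If such a $z_j^*$ is a zero of $F_j'$, then $u_j$ belongs to a fixed countable set, so $\lambda$ lies on one of countably many fixed lines. We discard these lines as well. Each nonreal $z_j^*$ then equals $k_j(\zeta)$ for some $k_j\in\mathcal K_j$. There are two cases.

\emph{Case 1: neither $z_j^*$ is real.} Then $\zeta$ satisfies \eqref{eq:critical}, and by \eqref{eq:lambda}, $\lambda=\theta_1k_1(\zeta)+\theta_2k_2(\zeta)-\zeta$. There are countably many pairs $(k_1,k_2)$. By Lemma~\ref{lem:curve}, these $\lambda$ lie in a countable union of holomorphic images of smooth arcs.

\emph{Case 2: $z_j^*$ is real and $z_{j'}^*$ is not, where $j'=3-j$.} For an integer $\ell\ge2$ let $A_\ell=\{z\in\C\setminus\R:P_j(z)\ge1/\ell\}$. By \eqref{eq:quotient}, \eqref{eq:L2} and the Cauchy--Schwarz inequality, $\theta_jF_j$ is $\ell$-Lipschitz on $A_\ell$. Let $\Phi_\ell$ be its Lipschitz extension to the closure $\overline{A_\ell}$. For $\ell>1/p_j^*$, the point $t=z_j^*$ lies in $\overline{A_\ell}\cap\R$, and $\zeta=\Phi_\ell(t)$. By \eqref{eq:lambda},
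\[
\lambda=\theta_jt+\theta_{j'}k_{j'}(\Phi_\ell(t))-\Phi_\ell(t).
\]
The right side is a locally Lipschitz function of $t$, defined on a subset of $\R$. There are countably many choices of $(j,\ell,k_{j'})$.

In both cases the points $\lambda$ form a set of $\sigma$-finite $\mathcal H^1$-measure, as required.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:angle}]
Point 1 is contained in Lemma~\ref{lem:scalar} and Proposition~\ref{prop:inside}. If $m(\lambda)\ge0$, then
\[
\mu_j(\{u_j\})\ge1-\max_\xi\mu_{3-j}(\{\xi\})>0\qquad(j=1,2),
\]
so the set $\{m\ge0\}$ is finite. The plane is the union of $\Omega$, this finite set, and $N$. Propositions~\ref{prop:density} and~\ref{prop:atoms} and Theorem~\ref{thm:outside} determine $\nu$ on these three sets. This proves Theorem~\ref{thm:angle}.

Now take $\gamma=\pi/2$. The first formula in Theorem~\ref{thm:main}(3) follows from $\partial s/\partial u_j=r_j$, and the second is a rearrangement of \eqref{eq:density}.
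\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:support}]
The first two assertions follow from Point 2. For finitely supported laws, the $F_j$ are rational. Then $\Omega$ is the projection of a semialgebraic set of points $(\lambda,p,z_1,z_2)$. By the Tarski--Seidenberg theorem, the support is semialgebraic. Its boundary therefore lies in the zero set of a nonzero real polynomial.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $\gamma=\pi/2$ and $\lambda=u+iv$. For $z\in\C^+$ put
\[
T(z)=\left(\int\frac{d\mu_1(\xi)}{|z-\xi|^2}\right)^{-1}.
\]
If $z=Z_1(u,p)$, then \eqref{eq:scalar} and \eqref{eq:L2} give
\begin{equation}\label{eq:g1}
|g_1|^2=\frac p{T(z)},\qquad g_1=\frac{\bar z-u}{T(z)},\qquad (\Im z)^2\le|z-u|^2=pT(z).
\end{equation}

For the semicircular and free Poisson laws, $G_2(z')$ is the unique solution $g$ in the lower half plane of $z'=1/g+\mathcal R(g)$, for each $z'\in\C^+$. Here $\mathcal R(g)=tg$ for the semicircular law of variance $t$, and $\mathcal R(g)=c/(1-g)$ for the free Poisson law of parameter $c$. Setting $z'=v+(1-p)/g$, we see that $(v,1-p)\in D_2$ with $g_2=g$ if and only if
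\begin{equation}\label{eq:g2}
\Im g<0,\qquad v=p/g+\mathcal R(g).
\end{equation}

\subsection{Semicircular imaginary part}

Equation \eqref{eq:g2} becomes $tg^2-vg+p=0$. It has a nonreal root exactly when $v^2<4tp$, and then $|g_2|^2=p/t$ and $r_2=v/(2t)$. By \eqref{eq:g1}, the conditions \eqref{eq:domain} become $T(z)=t$ and $|v|<2\Im z$, and these imply $v^2<4tp$. Thus
\[
\Omega=\{f_1(z)+iv: z\in\C^+,\ T(z)=t,\ |v|<2\Im z\}.
\]
The uniqueness of $p$ at $v=0$ shows that $z$ depends only on $u$. With $u_0=\Re z$ we have $r_1=(u_0-u)/t$, so
\[
w(u+iv)=\frac1{2\pi t}\left(\frac{du_0}{du}-\frac12\right).
\]
These are the domain and density found in \cite{HallHo,Ho}. As in \cite{Ho}, the elliptic case follows by absorbing a free semicircular variable into $x_1$.

\subsection{Free Poisson imaginary part}

Let $x_2$ be free Poisson with parameter $c>0$. For bounded $x_1$, the open set $\mathscr M$ of \cite{LNSZ} consists, in our notation, of the $\lambda\in\C$ such that
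\begin{equation}\label{eq:LNSZ}
M(W)+c\bigl(M(\theta_2)-E[(M(W)-X_1)^{-1}]\bigr)^{-1}=M(\lambda,0)
\end{equation}
for some $W\in\HH$. We use the same definition for unbounded $x_1$.

\begin{theorem}\label{thm:Poisson}
For every $\mu_1$ that has a finite logarithmic moment and is not a Dirac mass,
\[
\mathscr M=\Omega=\{f_1(z)+iT(z):z\in\C^+,\ |T(z)+P_1(z)-c|<2\Im z\}.
\]
The Brown measure has a strictly positive density on $\mathscr M$. Its only mass outside $\mathscr M$ consists of an atom of mass $\mu_1(\{u\})-c$ at each real $u$ with $\mu_1(\{u\})>c$.
\end{theorem}

\begin{proof}
Equation \eqref{eq:g2} becomes $vg^2-(v+p-c)g+p=0$. It has a nonreal root exactly when $(v+p-c)^2<4vp$, and then $|g_2|^2=p/v$ and $r_2=(v+p-c)/(2v)$. By \eqref{eq:g1}, the conditions \eqref{eq:domain} become $v=T(z)$ and $|v+p-c|<2\Im z$, and these imply $(v+p-c)^2<4vp$. This gives the formula for $\Omega$.

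Now write $W=[z,n]_1$ and $U=[\overline{G_1(z)},n]_1$. Then $W=f_1(z)\theta_1+T(z)U$ by \eqref{eq:g1}. By \eqref{eq:M} and \eqref{eq:rotation}, equation \eqref{eq:LNSZ} reads
\[
f_1(z)\theta_1+T(z)U+c\,\frac{\theta_2-U}{|\theta_2-U|^2}=(\lambda,0).
\]
The last coordinate of the left side vanishes if and only if
\[
c=T(z)|\theta_2-U|^2=T(z)+P_1(z)-2\langle n,\theta_2\rangle\Im z,
\]
and in that case $\lambda=f_1(z)+iT(z)$. As $n$ varies, $\langle n,\theta_2\rangle$ ranges over $(-1,1)$. Hence $\mathscr M=\Omega$.

The only possible atom of $\mu_2$ is at $0$ and has mass $\max(1-c,0)$. The remaining claims now follow from Theorem~\ref{thm:main}.
\end{proof}

Under the hypothesis of \cite{LNSZ}, these atoms lie outside $\overline{\mathscr M}$. Indeed, it is shown there that they lie outside the closure of a set $\mathscr D$, and that they are fixed by a homeomorphism of $\C$ taking $\mathscr D$ onto $\mathscr M$. So Theorem~\ref{thm:Poisson} gives $\nu(\partial\mathscr M)=0$, which is the conjecture of \cite{LNSZ}.

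\subsection{Two Cauchy variables}

In the last example, both variables are unbounded and neither has a mean.

\begin{theorem}
Let $d\mu_j(\xi)=\frac{c_j}{\pi}\frac{d\xi}{\xi^2+c_j^2}$ with $c_j>0$. Put $A_1=\sqrt{u^2+c_1^2}$ and $A_2=\sqrt{v^2+c_2^2}$. The Brown measure of $x_1+ix_2$ is absolutely continuous and is carried by
\[
\Omega=\{u+iv:|uv|<c_1c_2\}.
\]
Its density there is
\[
w(u+iv)=\frac1{2\pi}\left(\frac{c_1^2A_1^{-3}+c_2^2A_2^{-3}}{A_1+A_2}-\frac{u^2A_1^{-2}+v^2A_2^{-2}}{(A_1+A_2)^2}\right).
\]
\end{theorem}

\begin{proof}
Here $F_j(z)=z+ic_j$ on $\C^+$. Thus $D_j=\R\times(0,1)$, and
\[
g_1(u,p)=\frac{1-p}{u+ic_1},\qquad g_2(v,1-p)=\frac p{v+ic_2}.
\]
The equation $|g_1|=|g_2|$ gives $p=A_2/(A_1+A_2)$. Hence
\[
|g_1|=\frac1{A_1+A_2},\qquad r_1=\frac{u}{A_1(A_1+A_2)},\qquad r_2=\frac{v}{A_2(A_1+A_2)}.
\]
The inequality in \eqref{eq:domain} becomes $u^2/A_1^2+v^2/A_2^2<1$, which is equivalent to $|uv|<c_1c_2$. The laws have no atoms, and differentiating $r_1$ and $r_2$ as in Theorem~\ref{thm:main}(3) gives the density.
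\end{proof}

\end{document}
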